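# Optimal bounds on perturbative QCD corrections to the soft pomeron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a perturbative correction to the soft pomeron can become beyond LHC energies. For a class of models containing the full cutoff BFKL series, we prove that the total cross section is convex in $\ln s$ under every monotonic unitarization of the opacity. The $\rho$ parameter at 13 TeV then gives optimal bounds at all higher energies, independent of the infrared cutoff, the coupling and the form factors. Without an odderon, the ATLAS (TOTEM) data imply $\sigma_{tot}<134$ mb (142 mb) and $\rho<0.30$ (0.24) at 40 TeV.

## 1 Introduction

A component of the forward amplitude that grows quickly with energy can be invisible at one collider and important at the next. Cudell and Margolis [1] studied this possibility by evolving the soft pomeron with a cutoff BFKL equation [2, 3]. For an infrared cutoff $Q_0=2$ GeV, they found that $\sigma_{tot}$ could reach 175 mb and $\rho$ could reach 0.40 at 40 TeV. A lower cutoff allowed 3 b. Their estimate kept one term of the BFKL series and used a guessed threshold factor.

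The cutoff equation has since been analysed with the full kernel [4]. Hard pomerons have been fitted to soft data and unitarized [5], and eikonal and $U$-matrix models have been fitted to the LHC data [6]. Dispersion relations have been used to extrapolate $\sigma_{tot}$ from $\rho$, first at the ISR [7] and recently for the FCC [8], and to constrain particular enhancements above the LHC energy [9]. These results depend on a chosen parametrization. General theorems relating $\rho$ to $\sigma_{tot}$, such as those of [10, 11], concern asymptotic energies.

Here we maximize the cross section over an infinite-dimensional class of models. Cross sections measured at present energies cannot give a cutoff-independent answer, because an arbitrarily steep term can hide below them. We show that one measurement of $\rho$ removes this freedom. To our knowledge, the convexity property responsible for this and the resulting finite-energy bounds are new. The extremal method is the standard one for moment problems [12].

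Section 2 reduces the data to three numbers. Section 3 proves convexity. Section 4 derives the bounds, shows that those on $\sigma_{tot}$ are optimal, and evaluates them.

## 2 Data: the forward amplitude

Let $\sigma$ and $\rho$ refer to the crossing-even amplitude, and put $R=\rho\sigma$. We use

$$x=\ln(s/s_1),\qquad \sqrt{s_1}=13\ {\rm TeV},\qquad \sqrt{s_0}=546\ {\rm GeV},\qquad a=\ln(s_1/s_0)=6.340 .$$

Subscripts 0 and 1 denote values at $s_0$ and $s_1$. We neglect crossing-odd exchange at these energies, and return to the odderon in Section 4.

We assume the forward dispersion relation

$$R(s)=\frac{2s}{\pi}\,{\rm P}\!\int_0^\infty\frac{\sigma(s')\,ds'}{s'^2-s^2}.$$

Masses, the few-GeV region and the subtraction constant give corrections of relative order ${\rm GeV}^2/s$, which we omit. A constant cross section does not contribute to the integral. Subtracting $\sigma_0$ and integrating by parts therefore gives Bode's form of the relation [13]:

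$$R(x)=\frac1\pi\int_{-a}^\infty\sigma'(u)\,\ln\coth\frac{|u-x|}{2}\,du. \tag{1}$$

We have dropped the region $s'<s_0$. There $0\le\sigma\le\sigma_0$, so its contribution at $s\ge s_1$ is positive and below 0.07 mb. Dropping it only weakens the bounds on $\sigma$.

Define

$$T(u)=\frac1\pi\int_u^\infty\ln\coth\frac{|z|}2\,dz .$$

For $u\ge0$,

$$T(u)=\frac2\pi\sum_{n\ {\rm odd}}\frac{e^{-nu}}{n^2},\qquad T(-u)=\frac\pi2-T(u). \tag{2}$$

Thus $T(0)=\pi/4$ and $T(-a)=1.5697$. The function $T$ is concave for $u\le0$, and $e^uT(u)$ decreases to $2/\pi$ for $u\ge0$.

The data enter through $\sigma_1$, the mean slope $M$, and the excess $E$ of the real part over that of a linear rise:

$$M=\frac{\sigma_1-\sigma_0}{a},\qquad E=R_1-M\,T(-a). \tag{3}$$

We take $\sigma_0=61.26\pm0.93$ mb [14]. The two LHC experiments differ in normalization, so we treat them separately. For TOTEM we use the larger of its two values of $\rho$. Errors are propagated as independent.

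| | $\sigma_1$ (mb) | $\rho_1$ | $M$ (mb) | $E$ (mb) |
|---|---|---|---|---|
| ATLAS [15] | $104.7\pm1.1$ | $0.098\pm0.011$ | $6.85\pm0.23$ | $-0.49\pm1.19$ |
| TOTEM [16] | $110.5\pm2.4$ | $0.10\pm0.01$ | $7.77\pm0.41$ | $-1.14\pm1.18$ |

## 3 Theory: a convex pomeron

**The cutoff ladder.** At fixed coupling, the symmetrized forward BFKL kernel is a convolution in $\ln k_T^2$, with eigenvalues

$$\frac{3\alpha_S}{\pi}\left[2\psi(1)-2\,{\rm Re}\,\psi(\tfrac12+i\nu)\right]\le\frac{12\ln2}{\pi}\,\alpha_S .$$

Restrict its quadratic form to $Q_0<k_T<Q_1\le\infty$, with fixed cutoffs. This defines a self-adjoint operator $K$ with the same upper bound. Both protons couple through the same normalizable form factor $V$. With $y=\ln(s/1\,{\rm GeV}^2)$, the spectral theorem gives

$$\langle V,e^{yK}V\rangle=\int e^{\epsilon y}\,d\mu(\epsilon),\qquad \mu\ge0. \tag{4}$$

This is the positivity of the coefficients noted in [1]. It holds equally for any self-adjoint kernel that is bounded above, for example one with a symmetrically running coupling. Adding the soft pomeron adds one more positive term.

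**The class of models.** Let $v=b^2$ be the squared impact parameter. We consider opacities

$$\Omega(y,v)=\int d\mu(\epsilon,\alpha',B_0)\ \frac{e^{\epsilon y-v/4B}}{B},\qquad B=B_0+\alpha'y>0. \tag{5}$$

Here $\mu$ is any positive measure for which the integral converges, and each component satisfies

$$\alpha'=0\qquad\text{or}\qquad 0<\alpha'/B\le\epsilon\quad\text{for }s\ge s_0. \tag{6}$$

Every term of (4) may thus have its own profile, provided that it is a positive mixture of Gaussians. This includes residues that are exponentials in $t$, powers of dipole form factors, and their sums and products. Since $y\ge12.6$, a moving pole with $\epsilon\ge0.08$ and $B_0\ge0$ obeys (6) whatever its slope.

The cross section is

$$\sigma=2\int d^2b\ U(\Omega)=2\pi\int_0^\infty U(\Omega)\,dv, \tag{7}$$

where $U$ is any continuous nondecreasing function with $U(0)=0$. The real part follows from (1). The choices $U=\Omega$, $1-e^{-\Omega}$, $\Omega/(1+\Omega)$ and $\min(\Omega,1)$ give the Born amplitude, the eikonal, the $U$-matrix and black-disk saturation. We also allow positive sums of expressions (7), which gives the multichannel eikonals.

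**Convexity.** *Every cross section in this class is a convex function of $\ln s$ for $s\ge s_0$.*

We first show that $\Omega$ is jointly convex in $(y,v)$. Let $g=e^{\epsilon y-v/4B}/B$ and $\beta=\alpha'/B$. At a given point, differentiate along the constant direction $(1,\,4Bn+\beta v)$, where $n$ is any real number. The first two derivatives of $\ln g$ are $\epsilon-\beta-n$ and $\beta^2+2\beta n$. Hence

$$\frac{g''}{g}=(\epsilon-\beta-n)^2+\beta^2+2\beta n=(n-\epsilon+2\beta)^2+2\beta(\epsilon-\beta)\ge0$$

by (6). The remaining direction gives $\partial_v^2g>0$. So $g$ is convex, and therefore $\Omega$ is convex.

Next, $\Omega$ decreases to zero as $v\to\infty$. For $c>0$, let $A_c(y)$ be the smallest $v\ge0$ with $\Omega(y,v)\le c$. The region above the graph of $A_c$ is

$$\{(y,v):\ v\ge0,\ \Omega(y,v)\le c\}.$$

This set is convex, so $A_c$ is a convex function. Writing $U(\Omega)=\int\theta(\Omega-c)\,dU(c)$ in (7) gives

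$$\sigma=2\pi\int_0^\infty A_c(y)\,dU(c). \tag{8}$$

A positive superposition of convex functions is convex, which proves the statement.

The Born amplitude is also convex if one keeps the soft driving term of [1] explicitly. On an eigenvalue $\lambda$ of $K$, the equation $F=e^{\epsilon_0y}+\lambda\int_0^yF$ gives

$$F''=\frac{\lambda^3e^{\lambda y}-\epsilon_0^3e^{\epsilon_0y}}{\lambda-\epsilon_0},$$

which is positive for all real $\lambda$ when $\epsilon_0>0$ and $y\ge0$.

**Reduction to one pole.** Fixed poles have more structure. Let ${\rm Ein}(z)=\int_0^z(1-e^{-t})\,dt/t$. Take finitely many positive, integrable, log-convex profiles $W_j(v)$, such as mixtures of Gaussians, and exponents $0<\gamma_j\le1$. Then there is a positive measure $m$ such that

$$2\pi\int_0^\infty\Big[1-\exp\Big(-\sum_jW_j(v)\,w^{\gamma_j}\Big)\Big]dv=\int{\rm Ein}(cw)\,dm(c),\qquad{\rm Re}\,w\ge0. \tag{9}$$

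The proof adapts Bochner's subordination, and is close to known results on self-decomposable laws [17]. Let $S_j$ be independent positive stable variables, with $\langle e^{-wS_j}\rangle=e^{-w^{\gamma_j}}$. The exponential in (9) equals $\langle e^{-wZ(v)}\rangle$, where $Z=\sum_jW_j^{1/\gamma_j}S_j$.

For fixed $S_j$, the function $\ln Z$ is convex and decreases to $-\infty$. By the argument used for $A_c$, the length $A(\xi)$ of the interval on which $\ln Z>\xi$ is convex in $\xi$. It vanishes at large $\xi$, so $A(\xi)=\int(\ln c-\xi)_+\,dm_S(c)$ with $m_S\ge0$. For $w>0$,

$$\int_0^\infty(1-e^{-wZ})\,dv=\int A(\xi)\,d\big(1-e^{-we^\xi}\big)=\int{\rm Ein}(cw)\,dm_S(c).$$

Averaging over the $S_j$ gives (9) for $w>0$. Both sides are analytic for ${\rm Re}\,w>0$. They are continuous up to the boundary, because $|1-e^{-z}|\le|z|$ and $|{\rm Ein}\,z|\le C\ln(1+|z|)$ in the closed half-plane. This proves (9).

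Superposition extends (9) to every $U(\Omega)=\int(1-e^{-g\Omega})\,dP(g)$ with $P\ge0$ of finite first moment, and to multichannel sums. We call these schemes *eikonal-type*. They include the $U$-matrix, for which $dP=e^{-g}dg$.

**A bounded intercept.** Suppose that $\alpha'=0$ and $\epsilon\le\omega$ for all components, with $\omega>0$. Then

$$e^{-\omega x}\sigma''(x)\ \text{ is nonincreasing} \tag{10}$$

in each of the following three cases.

(i) *The Born amplitude.* Here (10) holds term by term.

(ii) *An eikonal-type scheme with all $\epsilon>0$.* Use (9) with $w=e^{\omega x}$. Then $e^{-\omega x}\sigma''=\omega^2\int c\,e^{-cw}\,dm(c)$, which decreases. Infinite sums and integrals follow as limits.

(iii) *An eikonal-type scheme with a common profile,* $\Omega=h(x)W(v)$, *and $h'\ge0$.* This allows the whole spectrum in (4), including negative $\epsilon$. By (9) it suffices to take $\sigma={\rm Ein}(z)$ with $z=ch$. Let $\kappa_1,\kappa_2,\kappa_3$ be the first three derivatives of $\ln h$. They are the cumulants of $\epsilon$ with weight $e^{\epsilon y}d\mu$, and $\kappa_1\ge0$. Differentiation gives

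$$\omega\sigma''-\sigma'''=ze^{-z}\left[\omega\kappa_1^2-\kappa_1^3-3\kappa_1\kappa_2+z\kappa_1^3\right]+(1-e^{-z})(\omega\kappa_2-\kappa_3).$$

Now $\omega\kappa_2-\kappa_3=\langle(\omega-\epsilon+\kappa_1)(\epsilon-\kappa_1)^2\rangle\ge0$, and $1-e^{-z}\ge ze^{-z}$. Therefore

$$\omega\sigma''-\sigma'''\ge ze^{-z}\left[\langle\epsilon^2(\omega-\epsilon)\rangle+z\kappa_1^3\right]\ge0 .$$

## 4 Interplay between the real part and the rise: the bounds

Fix a higher energy, $\Delta=\ln(s/s_1)>0$. Let $L=\sigma_1+M\Delta$ be the linear extrapolation, and put $X=\sigma(\Delta)-L$. We take $M>0$, as in the data.

**Any cutoff.** *If $\sigma$ is convex for $x\ge-a$ and obeys (1), then $E\ge0$ and*

$$L\le\sigma(\Delta)\le L+GE,\qquad G=\max_{0\le u\le\Delta}\frac{\Delta-u}{T(u)}\ \le\ \bar G\equiv\frac{\pi}{2e}\,\frac{s}{s_1}, \tag{11}$$

$$\rho(\Delta)\le\frac{\frac\pi2M+\max(2,\ 1.3\,s/s_1)\,E}{L}. \tag{12}$$

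*Neither side of (11) can be improved within the class (5)–(7).*

To prove this, write

$$\sigma(x)=\sigma_0+\sigma'(-a)(x+a)+\int_{-a}^\infty(x-u)_+\,\sigma''(u)\,du,$$

where $\sigma''du$ is a positive measure. Insert this in (1), and eliminate $\sigma'(-a)$ with (3). The result is

$$E=\int_{-a}^\infty p\,\sigma''\,du,\qquad X=\int_{-a}^\infty q\,\sigma''\,du, \tag{13}$$

with

$$p(u)=\begin{cases}T(u)+T(-a)\,u/a,&u\le0,\\ T(u),&u\ge0,\end{cases}\qquad q(u)=\begin{cases}\Delta\,(1+u/a),&u\le0,\\ (\Delta-u)_+,&u\ge0.\end{cases}$$

On $[-a,0]$ the function $p$ is concave, with $p(-a)=0$ and $p(0)=\pi/4$. Hence $p\ge\frac\pi4(1+u/a)$, and $q/p$ is nondecreasing on this interval. Both $p$ and $q$ are nonnegative, and the maximum of $q/p$ is $G$. This proves $E\ge0$ and $0\le X\le GE$.

Since $T(u)\ge\frac2\pi e^{-u}$ for $u\ge0$, and $(\Delta-u)e^u\le e^{\Delta-1}$, we have $G\le\bar G$. Setting $u=\Delta-1$ in (2) shows that $G$ and $\bar G$ differ by less than 1% from 40 TeV upwards.

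For optimality, consider

$$\sigma(x)=\sigma_1+Mx+\frac{E}{T(u)}(x-u)_+,\qquad u\ge0 .$$

It reproduces $\sigma_0$, $\sigma_1$ and $R_1$. It attains the upper bound at the maximizing $u$, and the lower bound for $u\ge\Delta$. It is also the maximum of two increasing linear functions, $\ell_1$ and $\ell_2$. The two-pomeron opacity

$$\Omega_N=(e^{N\ell_1}+e^{N\ell_2})\,e^{-2\pi Nv}$$

belongs to (5), and its eikonal cross section is $\sigma_N={\rm Ein}(e^{N\ell_1}+e^{N\ell_2})/N$. As $N\to\infty$, this tends to $\max(\ell_1,\ell_2)$. The derivatives $\sigma_N'$ are uniformly bounded and converge away from the kink, so the real parts converge by (1). Both extremes are therefore limits of models in the class.

For (12), the same substitution gives

$$R(\Delta)=MT(-a-\Delta)+\int r\,\sigma''\,du,\qquad r=T(u-\Delta)-T(-a-\Delta)\frac{(-u)_+}{a}.$$

For $u\le0$ we have $r\le\frac\pi2(1+u/a)\le2p$. For $u\ge0$ we use the inequality $e^zT(z)\le0.827$, valid for all real $z$. For $z\ge0$ it follows from (2). For $z=-t<0$, the tangent at $t=0.1$ gives $T(-t)\le0.8173+0.9539\,t\le0.827\,e^t$. Consequently $r/p\le0.827\,\frac\pi2\,e^\Delta<1.3\,e^\Delta$ for $u\ge0$. Dividing by $\sigma(\Delta)\ge L$ proves (12).

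The upper bound on $\sigma$ is stable against small violations of convexity. If only $\sigma''\ge-\eta$, apply (11) to $\sigma+\eta\,x(x+a)/2$. This leaves $M$ unchanged and raises $E$ by less than $5\eta$, so

$$\sigma(\Delta)\le L+G\,(E+5\eta). \tag{14}$$

**A given cutoff.** *If (10) also holds, with $0<\omega<1$ and $1\le\Delta\le a$, then*

$$X\le G_\omega E,\qquad G_\omega=\frac{e^{\omega\Delta}-1-M_\omega\Delta}{\tan\frac{\pi\omega}2-\frac\pi2M_\omega-\frac{\omega^2}{1-\omega}\,e^{\omega(\Delta-1)}\,T(\Delta-1)}, \tag{15}$$

*whenever the denominator is positive, and*

$$\rho(\Delta)\le\frac{\frac\pi2(M+X/\Delta)+e^{\omega\Delta}E}{L+X}. \tag{16}$$

*Here $M_\omega=(1-e^{-\omega a})/a$.*

By (10), $\sigma''$ is a positive mixture of the functions $e^{\omega u}\theta(t-u)$, with $t\le\infty$. Equation (13) then gives $X\le E\,\sup_tI_q(t)/I_p(t)$, where

$$I_q(t)=\int_{-a}^tq\,e^{\omega u}du,\qquad I_p(t)=\int_{-a}^tp\,e^{\omega u}du .$$

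The ratio $q/p$ is nondecreasing up to $u=\Delta-1$, because $(\Delta-u)e^u$ increases and $e^uT(u)$ decreases on $[0,\Delta-1]$. The supremum is therefore at most $I_q(\infty)/I_p(\Delta-1)$.

Apply (13) to $\sigma=e^{\omega x}$. The numerator of (15) is $\omega^2I_q(\infty)$. Extended over the whole line, the integral (1) at $x=0$ equals $\tan(\pi\omega/2)$, and the region $u<-a$ supplies at most $M_\omega T(a)$ of it. Hence

$$\omega^2I_p(\infty)\ge\tan\frac{\pi\omega}{2}-\frac\pi2M_\omega .$$

Finally, $I_p(\infty)-I_p(t)\le e^{\omega t}T(t)/(1-\omega)$ for $t\ge0$. This proves (15).

For (16), let $M'$ be the mean slope of $\sigma$ on $[\Delta-a,\Delta]$. Convexity gives $M\le M'\le M+X/\Delta$. Shifting the origin in (13) shows that the region $u>\Delta-a$ contributes to $R(\Delta)$ the amount

$$M'T(-a)+\int p(u)\,\sigma''(u+\Delta)\,du\ \le\ M'T(-a)+e^{\omega\Delta}E .$$

In the remaining region $\sigma'\le M'$, so it contributes at most $M'T(a)$. Adding the two gives (16).

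**Complex eikonals.** One may instead impose crossing before unitarizing, by evaluating $\Omega$ at $x-i\pi/2$. Equation (7) then gives $\sigma-iR$, and $\sigma$ need not be convex. A slightly weaker upper bound survives.

*For an eikonal-type scheme with fixed poles, $0<\epsilon\le1$, and for $\Delta\ge1.4$,*

$$\sigma(\Delta)\le L+\bar G\,(E+0.1R_1). \tag{17}$$

This inequality is linear in the amplitude and passes to limits. By (9) with $w=-ie^x$, it suffices to prove it for

$$\sigma={\rm Cin}(te^x),\qquad R={\rm Si}(te^x),\qquad t>0,$$

where ${\rm Cin}\,z=\gamma_E+\ln z-{\rm Ci}\,z$. Put $Y=\sigma(\Delta)-\sigma_1$ and $S=1.1\,{\rm Si}\,t-\frac\pi2M$. Since $S\le E+0.1R_1$, we need only show that $Y\le M\Delta+\bar GS$.

We use the following standard properties [18]:

- $|{\rm Ci}\,z|$ and $|{\rm Si}\,z-\pi/2|$ are at most $1/z$.
- ${\rm Ci}\,z\le0.473$ for $z>0$, and ${\rm Ci}\,z\ge-0.2$ for $z\ge1$.
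- Si is increasing and concave on $[0,\pi]$, and exceeds 1.41 beyond $\pi$. Also ${\rm Si}\,1>0.946$ and ${\rm Si}\,1.5>1.324$.
- Cin is increasing, and lies below both $z^2/4$ and $z^2/4-z^4/96+z^6/4320$.

The last polynomial for $z\le3.8$, together with ${\rm Ci}\,z\ge-0.2$ for $z\ge3.8$, gives ${\rm Cin}\,z\le0.562z$.

For $t\le1$ we have $M\le t/4a$, so $S\ge0.978t$. Then $Y\le0.562\,te^\Delta\le\bar GS$.

For $t\ge1$ we use $\bar G\ge\pi\Delta/2$. It is enough to find $J\ge\max(M,Y/\Delta)$ such that

$$1.1\,{\rm Si}\,t\ \ge\ \Big(\frac\pi2-\frac2\pi\Big)M+\frac2\pi J. \tag{18}$$

We have $Y=\Delta+{\rm Ci}\,t-{\rm Ci}(te^\Delta)$ and $aM\le\min({\rm Cin}\,t,\ a+0.473+1/t)$. These give:

| Range of $t$ | $M\le$ | $J$ | Right side of (18) $\le$ | Left side $\ge$ |
|---|---|---|---|---|
| $[1,1.5]$ | 0.09 | 1.49 | 1.034 | 1.040 |
| $[1.5,12]$ | 0.50 | 1.49 | 1.42 | 1.45 |
| $[12,100]$ | 0.82 | 1.12 | 1.48 | 1.63 |
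| $[100,\infty)$ | 1.08 | 1.08 | 1.70 | 1.71 |

This completes the proof of (17).

**Numerical values.** We move each of $L$, $M$, $E$ and $R_1$ separately by two standard deviations in the unfavourable direction. For ATLAS (TOTEM), this means $E\le1.88$ (1.23) mb, $M\le7.31$ (8.58) mb and $R_1\le12.6$ (13.4) mb. The right side of (16) is monotonic in $X$, so we take the larger of its values at $X=0$ and $X=G_\omega E$. Table 1 follows by substitution, with no fit.

| $\sqrt s$ (TeV) | 16 | 40 | 57 | 100 |
|---|---|---|---|---|
| $\bar G$ | 0.88 | 5.47 | 11.11 | 34.19 |
| $G_{0.8}$ | – | 3.81 | 6.33 | 14.17 |
| $G_{0.5}$ | – | 2.94 | 4.57 | 8.75 |
| $L$, ATLAS | $107.5\pm1.2$ | $120.1\pm1.5$ | $125.0\pm1.7$ | $132.7\pm1.9$ |
| $L$, TOTEM | $113.7\pm2.6$ | $128.0\pm3.3$ | $133.5\pm3.5$ | $142.2\pm4.0$ |
| **$\sigma\ge$, any cutoff** | 105 (108) | 117 (121) | 121 (126) | 128 (134) |
| **$\sigma\le$, any cutoff** | 112 (120) | 134 (142) | 150 (155) | 201 (193) |
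| $\sigma\le$, $\omega=0.8$ | – | 131 (140) | 141 (149) | 164 (168) |
| $\sigma\le$, $\omega=0.5$ | – | 129 (139) | 137 (147) | 153 (161) |
| $\sigma\le$, complex eikonal | – | 141 (149) | 164 (170) | 244 (239) |
| $\sigma$ in [1], pole / eikonal | 122 / 121 | 175 / 159 | – | – |
| **$\rho\le$, any cutoff** | 0.15 (0.15) | 0.30 (0.24) | 0.49 (0.35) | 1.22 (0.81) |
| $\rho\le$, $\omega=0.8$ | – | 0.23 (0.20) | 0.29 (0.23) | 0.48 (0.35) |
| $\rho\le$, $\omega=0.5$ | – | 0.18 (0.16) | 0.19 (0.17) | 0.23 (0.19) |
| $\rho$ in [1], pole / eikonal | 0.25 / 0.20 | 0.40 / 0.26 | – | – |

*Table 1: Bounds from ATLAS (TOTEM) input, rounded outwards. Cross sections are in mb. The value $\omega=0.8$ is the BFKL exponent without cutoffs for the coupling used in [1] at $Q_0=2$ GeV.*

Part of the numerical gain over [1] comes from the newer data. The independence of the cutoff comes from (11), which allows at most about 10 mb above the linear extrapolation at 40 TeV. At 57 TeV the allowed interval is much narrower than the $2\sigma$ range of the Auger determination, $133\pm13\,^{+17}_{-20}\pm16$ mb [19].

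The condition $E\ge0$ also tests the whole class (5)–(7). It requires $\rho(13\ {\rm TeV})\ge0.103\pm0.003$ with the ATLAS cross section, and $\rho\ge0.110\pm0.004$ with that of TOTEM. This is a quantitative, finite-energy counterpart of the theorem of Martin and Wu [11], who derive an eventually positive real part from a monotonic, unbounded rise. Both measurements lie slightly below this limit, within about one standard deviation.

If an odderon lowers the measured $\rho$, the inequalities still hold for the even amplitude, but the input changes. An even-amplitude value $\rho_1=0.14$, with the same cross sections, gives $\sigma<148$ (157) mb at 40 TeV for any cutoff.

## 5 Conclusion

Positivity of the BFKL spectral weights makes the total cross section convex in $\ln s$, and monotonic unitarization of the opacities (5) preserves this property. Any future acceleration of the rise then contributes with a definite sign to the real part at 13 TeV. The measured real part leaves little room for such a contribution. In this class, the values of 175 mb and 3 b at 40 TeV found in [1] cannot be recovered by any choice of cutoff, coupling, form factor or function $U$.

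The scope of the result is limited in three ways. The profiles in (5) are an assumption, and are not derived from non-forward BFKL evolution. We have not proved convexity for interacting pomerons, or for the energy-dependent upper cutoff used in [1, 3]; for such amplitudes one must check the curvature and use (11) or (14). Finally, optimality is proved only for (11).

The bounds depend linearly on $E$. At 100 TeV, lowering the upper limit on $\rho(13\ {\rm TeV})$ by 0.005 would lower the cutoff-independent limit on $\sigma_{tot}$ by about 18 mb. An even-amplitude value of $\rho$ established well below 0.10 would exclude the entire class.
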